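\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Value Sets of Polynomial Mappings]{On the Value Sets of Polynomial
Mappings Associated with Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We count the values taken on $\F_q^n$ by the generalized Chebyshev mapping
$P_\mf{g}^k$, for every simple complex Lie algebra $\mf{g}$ of rank $n$, every
$k$ and every $q$. We also prove that for $n\ge2$ this mapping either is a
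permutation or omits at least $(q-1)(q^{n-1}-1)/(h+1)$ values, where $h$ is the
Coxeter number, and we find the best constant in this bound for each $\mf{g}$.
\end{abstract}

\maketitle

A polynomial mapping $P$ in $n$ variables with integer coefficients induces a
self-map $\bar P$ of $\F_q^n$, whose image is called its value set. One calls
$P$ exceptional if the value set is all of $\F_p^n$ for infinitely many primes
$p$. Lidl and Wells \cite{LW} decided when the Chebyshev mappings of type $A_n$
are permutations, and K\"u\c{c}\"uksakall{\i} \cite{K} did so for the mappings
$P_\mf{g}^k$ of an arbitrary simple Lie algebra. The size of the value set has
been found in rank one by Chou, Gomez-Calderon and Mullen \cite{CGM}, and in
rank two by K\"u\c{c}\"uksakall{\i} \cite{KA,KBG}.

In this paper we find the size of the value set in every rank. We also
strengthen the permutation criterion to an optimal gap theorem: when the
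criterion fails, the omitted values have a positive density which is bounded
below independently of $k$ and $q$. For comparison, the general bound of
Mullen, Wan and Wang \cite{MWW} guarantees at most $q$ omitted values, and it
weakens as the degree grows.

Let $\mf{g}$ be a simple complex Lie algebra of rank $n$, with Weyl group $W$
and coroot lattice $L$. The fundamental weights $\omega_1,\ldots,\omega_n$ are a
basis of the dual lattice $\mc{L}$. Put
$\varPhi_\mf{g}=(\varphi_1,\ldots,\varphi_n)$, where
\[\varphi_j(\mb{x})=\sum_{\lambda\in W\omega_j}e^{2\pi i\lambda(\mb{x})}.\]
These orbit sums are algebraically independent generators of $\Z[\mc{L}]^W$
\cite[VI, \S3, Thm.~1]{Bou}. This gives the mappings that we study.

\begin{theorem}[\cite{Ves}, \cite{HW}]
For each $k\ge1$ there is a unique polynomial mapping $P_\mf{g}^k$ with integer
coefficients such that
$P_\mf{g}^k(\varPhi_\mf{g}(\mb{x}))=\varPhi_\mf{g}(k\mb{x})$.
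\end{theorem}

The result to be strengthened is the following.

\begin{theorem}[\cite{K}]\label{old}
The map $\bar P_\mf{g}^k$ permutes $\F_q^n$ if and only if $\det(q-w)$ is prime
to $k$ for every $w\in W$.
\end{theorem}

The following notation is used throughout.

$q$ is a power of a prime $p$, the letter $\ell$ denotes a prime, and
$V_k=\bar P_\mf{g}^k(\F_q^n)$.

$2=d_1\le\dots\le d_n=h$ are the degrees of $W$. We let $\ell_0$ be the least
prime congruent to $1$ modulo $h$, and we put
\[\delta=\frac1h\Bigl(1-\frac1{\ell_0}\Bigr).\]
Thus $1/(h+1)\le\delta<1/h$, and $\delta=1/(h+1)$ for $G_2,F_4,E_6,E_7,E_8$.

$\chi_w(z)=\det(z-w)$ is the characteristic polynomial of $w\in W$ on $L$, and
$m_e(w)$ is the multiplicity in $\chi_w$ of the $e$-th cyclotomic polynomial
$\Psi_e$. The mean of a function $f$ on $W$ is written $\langle f\rangle$.

$T=(L\otimes\R)/L$ is written additively, and $M_w=\{t\in T: qt=wt\}$. The group
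$M_w\cong L/(q-w)L$ has order $\chi_w(q)$, which is prime to $p$.

A prime is \emph{wild} if it divides $\gcd(d_i,q^{d_i}-1)$ for some $i$, and
\emph{tame} otherwise. We write $k_0$ for the largest divisor of $k$ all of
whose prime factors are wild.\\

Our first main result is the gap theorem.

\begin{theorem}\label{main}
Let $n\ge2$. If $\gcd(k,q^{d_i}-1)=1$ for every $i$, then $\bar P_\mf{g}^k$
permutes $\F_q^n$. Otherwise
\[|V_k|\le q^n-\delta\,(q-1)(q^{n-1}-1).\]
For no $\mf{g}$ can $\delta$ be replaced by a larger constant. If $\mf{g}=D_n$
with $n$ even and $k=\ell_0$, then equality holds for infinitely many $q$.
\end{theorem}

The exact formula needs a little more notation. We view roots as homomorphisms
$T\to\R/\Z$. A \emph{layer} is a connected component of the common kernel of a
set of roots; the empty set gives the layer $T$. A layer $Y$ is a coset of a
subtorus $T_Y$. The roots vanishing on $Y$ define a reflection group $W_Y$, and
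their coroots span the orthogonal subtorus $T_Y^\perp$. The group
$K_Y=T_Y\cap T_Y^\perp$ is finite.

Let $\mc{Y}_w$ be the finite set of layers with $qY=wY$, ordered by inclusion,
and let $\mu_w$ be its M\"obius function. For $Y\in\mc{Y}_w$ put
$M_{w,Y}=M_w\cap T_Y$. If $s_1,s_2,\ldots$ are the elementary divisors of $q-w$
on the lattice of $T_Y$, then $|kM_{w,Y}|=\prod s_j/\gcd(k,s_j)$.

For $Y\subseteq Z$ in $\mc{Y}_w$, consider the pairs
$(a,b)\in(Y\cap T_Y^\perp)\times K_Y$ for which
\begin{equation}\label{pairs}
kx=a,\qquad (q-v)x=b
\end{equation}
has a solution with $x\in T_Y^\perp$ and $v\in wW_Z$. Identify two pairs if their
difference is $(kz,(q-w)z)$ for some $z\in T_Y$. Let $\nu_w(Y,Z)\le|K_Y|^2$ be
the number of classes, and put
\[\eta_w(Y)=\sum_{Z\in\mc{Y}_w,\ Z\supseteq Y}\mu_w(Y,Z)\,\nu_w(Y,Z).\]

\begin{theorem}\label{formula}
For all $\mf{g}$, $k$ and $q$ we have
\begin{equation}\label{general}
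|V_k|=\frac1{|W|}\sum_{w\in W}\ \sum_{Y\in\mc{Y}_w}\eta_w(Y)\,|kM_{w,Y}|.
\end{equation}
Here $\eta_w(T)=1$. The integers $\eta_w(Y)$ are bounded in terms of $\mf{g}$,
and they depend on $k$ and $q$ only through $k_0$ and the class of $q$ modulo
$k_0|W|$. If $k_0=1$, in particular if $k$ is prime to $|W|$, then
$\eta_w(Y)=0$ for $Y\ne T$ and
\begin{equation}\label{closed}
|V_k|=\frac1{|W|}\sum_{w\in W}\ \prod_{e\ge1}
\left(\frac{\Psi_e(q)}{\gcd(k,\Psi_e(q))}\right)^{m_e(w)}.
\end{equation}
\end{theorem}

For $A_1$ the only possible correction term is $\eta_w(\{1/2\})$. It equals $1$
if $1/2\in kM_{-w}\setminus kM_w$ and $0$ otherwise, and we recover the count of
\cite{CGM}. In general, when $k_0>1$, the coefficients are given by the finite
sums above; we do not have a product formula for them.

By a theorem of Steinberg \cite{St}, $\F_q^n$ parametrizes the semisimple classes
of the simply connected Chevalley group over $\F_q$, and $\bar P_\mf{g}^k$ is the
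$k$-th power map on them. In this setting Kulshrestha, Kundu and Singh
\cite{KKS} found the asymptotic proportion of $k$-th powers as $q\to\infty$,
which corresponds to the leading term of \eqref{general}. Generating functions
for powers in classical groups are given in \cite{KS,PS}. M\"obius inversion
over root subsystems is a standard way to count semisimple elements; see
\cite{FJ}. Isaacs, Kantor and Spaltenstein \cite{IKS} obtained lower bounds of
the shape $(1-1/\ell)/h$ for the proportion of group elements of order divisible
by $\ell$. We borrow their idea of counting the elements of $W$ with a given
eigenvalue. In our problem these elements carry the unequal weights
$\chi_w(q)$, and the wild primes need a separate argument.

Both theorems are proved after the lemmata below. We record two consequences
first.

\begin{corollary}
We have $|V_k|=\langle|kM_w|\rangle+O(q^{n-1})$, with a constant depending only
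on $\mf{g}$. For fixed $k$, the number $|V_k|$ is a polynomial in $q$ on each
residue class modulo $k|W|$.
\end{corollary}
\begin{proof}
For $Y\ne T$ we have $|M_{w,Y}|\le(q+1)^{n-1}$, which gives the first claim. The
number $|kM_{w,Y}|$ is the determinant of $q-w$ on $T_Y$, divided by the order
of the kernel of $q-w$ on the $k$-torsion of $T_Y$. This order depends only on
$q$ modulo $k$.
\end{proof}

\begin{corollary}\label{exc}
Let $n\ge2$. Then $P_\mf{g}^k$ is exceptional if and only if $k$ has no prime
factor $\ell$ such that $\ell-1$ divides a degree. If it is not exceptional,
then it omits at least $\delta(p-1)(p^{n-1}-1)$ points of $\F_p^n$ for every
prime $p\nmid k$.
\end{corollary}
\begin{proof}
If $\ell\mid k$ and $\ell-1\mid d_i$, then $\ell\mid p^{d_i}-1$ for all
$p\ne\ell$, and the bound of Theorem~\ref{main} applies. If there is no such
$\ell$, then we obtain a permutation whenever $p$ is a primitive root modulo
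every prime factor of $k$. Dirichlet's theorem supplies infinitely many such
$p$.
\end{proof}

We turn to the lemmata. The first is a form of the correspondence used in
\cite{K}. Let $X$ be the set of $W$-orbits in $\bigcup_w M_w$.

\begin{lemma}\label{model}
There is a bijection $X\to\F_q^n$ under which multiplication by $k$ becomes
$\bar P_\mf{g}^k$. For every function $f$ on $X$,
\begin{equation}\label{average}
\sum_{x\in X}f(x)=\frac1{|W|}\sum_{w\in W}\sum_{t\in M_w}f(Wt).
\end{equation}
\end{lemma}
\begin{proof}
Orbit sums are a basis of the invariants over any coefficient ring, so the
$\varphi_j$ freely generate $\bar\F_p[\mc{L}]^W$. They therefore identify the
$W$-orbits on $L\otimes\bar\F_p^*$ with $\bar\F_p^n$. Under this identification
the $k$-th power becomes $\bar P_\mf{g}^k$, and the $q$-th power becomes the
Frobenius map. An isomorphism $\bar\F_p^*\cong\Z_{(p)}/\Z$ identifies
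$L\otimes\bar\F_p^*$ with the points of $T$ of finite order prime to $p$. The
orbits fixed by Frobenius then form $X$. Finally, if $t\in M_w$ has stabilizer
$W_t$, then $t\in M_v$ exactly for $v\in wW_t$. So each orbit is counted $|W|$
times in the double sum.
\end{proof}

From now on we regard $V_k$ as a subset of $X$. Let $\pi_e$ be the proportion of
$w\in W$ with $m_e(w)>0$. If $\pi_e>0$, let $\tau_e$ be the mean trace of these
elements. The first identity in part (b) below is due to Pianzola and Weiss
\cite{PW}.

\begin{lemma}\label{means}
\textup{(a)} Let $W'\subseteq W$ be generated by reflections whose coroots span
a space $E$, and let $v\in W$ preserve $E$. Then the mean of $\det(z-u|_E)$ over
$u\in vW'$ is $z^{\dim E}$. In particular $\langle\chi_w(z)\rangle=z^n$.

\textup{(b)} We have
\[\langle z^{m_e(w)}\rangle=\prod_{e\mid d_i}\frac{z+d_i-1}{d_i},\qquad
\pi_e=1-\prod_{e\mid d_i}\Bigl(1-\frac1{d_i}\Bigr).\]
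In particular, the maximum of $m_e(w)$ is the number of degrees divisible by
$e$.

\textup{(c)} Let $\zeta$ be a primitive $e$-th root of unity, and let $\pi_e>0$.
Then $\tau_e=0$ if $e\nmid h$, and
\[\tau_e=\frac{1-\pi_e}{(h-1)\pi_e}\sum_{i=1}^n\zeta^{d_i-1}\quad
\text{if }e\mid h.\]
\end{lemma}
\begin{proof}
An element of $\bigwedge^jE$ fixed by a reflection is killed by contraction with
its root. So $\bigwedge^jE$ has no nonzero $W'$-invariants for $j>0$, and (a)
follows by expanding the determinant.

The theorems of Solomon \cite{Sol} and of Reiner and Shepler
\cite[Thm.~1.1 and (2.1)]{RS} give
\begin{align*}
\Bigl\langle\frac{\det(1-sw)}{\det(1-tw)}\Bigr\rangle
&=\prod_{i=1}^n\frac{1-st^{d_i-1}}{1-t^{d_i}},\\
\Bigl\langle\tr(w)\frac{\det(1-sw)}{\det(1-tw)}\Bigr\rangle
&=\frac{(t-s)\sum_i t^{d_i-2}}{1-st^{h-1}}
\prod_{i=1}^n\frac{1-st^{d_i-1}}{1-t^{d_i}}.
\end{align*}
Put $t=\zeta(1-\varepsilon)$ and $s=\zeta(1-z\varepsilon)$ with $z>0$, and let
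$\varepsilon\to0$. The quotient of determinants tends to $z^{m_e(w)}$, and the
first identity becomes that of (b). The additional factor in the second identity
tends to $0$ if $e\nmid h$, and to $\frac{z-1}{z+h-1}\sum_i\zeta^{d_i-1}$ if
$e\mid h$. Now set $z=0$ in the resulting polynomial identities and use
$\langle\tr w\rangle=0$.
\end{proof}

We shall use some simple facts about layers. The smallest layer $Y(t)$ through
$t\in T$ is a component of the common kernel of the set $R_t$ of roots vanishing
at $t$. Since $L\rtimes W$ is an affine reflection group, the stabilizer of $t$
is $W_{Y(t)}$ \cite[V, \S3, no.~3]{Bou}. If $t\in M_w$, then the order of $t$ is
prime to $q$, so $wR_t=R_{qt}=R_t$. Hence $Y(t)\in\mc{Y}_w$.

If $Y\in\mc{Y}_w$, then $w$ preserves $T_Y$ and $T_Y^\perp$, and $q-w$ maps $T_Y$
onto itself. So $Y\cap M_w$ is a coset of $M_{w,Y}$. For $t$ in this coset, the
roots vanishing on $Y$ are the members of $R_t$ vanishing on $T_Y$. Hence $w$
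normalizes $W_Y$. All elements of $wW_Y$ agree with $w$ on $Y$ and on $T_Y$.
Finally, a $W_Y$-fixed point of $T_Y^\perp$ is killed by $|W_Y|$, because
$\sum_{u\in W_Y}u$ vanishes on $T_Y^\perp$. This applies to the points of $K_Y$
and of $Y\cap T_Y^\perp$.

\begin{lemma}\label{tame}
Let $\ell\ne p$ be tame, and let $e$ be the order of $q$ modulo $\ell$.

\textup{(a)} No cyclotomic factor of $\chi_w$ other than $\Psi_e$ has its value
at $q$ divisible by $\ell$. The $\ell$-primary part of $M_w$ is
$(\Z_\ell/\Psi_e(q)\Z_\ell)^{m_e(w)}$.

\textup{(b)} Let $Y\in\mc{Y}_w$ and $v\in wW_Y$. If $y\in M_v$ has $\ell$-power
order and $ky$ is fixed by $W_Y$, then $ky\in kM_{w,Y}$.
\end{lemma}
\begin{proof}
If $\ell\mid\Psi_f(q)$, then $f=e\ell^j$ for some $j\ge0$. If moreover $\Psi_f$
divides $\chi_w$, then $f$ divides a degree by Lemma~\ref{means}, and tameness
forces $j=0$. Since $e\mid\ell-1$, the polynomial $\Psi_e$ splits over $\Z_\ell$
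with roots distinct modulo $\ell$. Let $\xi$ be the root congruent to $q$. The
minimal polynomial of $w$ is squarefree, so $q$ is at most a simple root of it
modulo $\ell$. Thus $L\otimes\Z_\ell$ is the direct sum of the
$\xi$-eigenlattice, of rank $m_e(w)$, and a summand on which $q-w$ is
invertible. As $\Psi_e(q)/(q-\xi)$ is a unit, (a) follows.

Let $K'$ be the $\ell$-primary part of the finite group of $W_Y$-fixed points of
$T_Y^\perp$. All $u\in wW_Y$ act on $K'$ in the same way. Suppose that $q-v$ has
a nonzero kernel on $K'$. Then $\ell$ divides the determinant of $q-u$ on
$T_Y^\perp$ for every $u\in wW_Y$. By (a), the characteristic polynomial of every
such $u$ on $T_Y^\perp$ is divisible by $\Psi_e$. This contradicts
Lemma~\ref{means}(a). So $q-v$ is bijective on $K'$, and on its subgroup
$K'\cap K_Y$.

Write $y=x-z$, where $x\in T_Y^\perp$ and $z\in T_Y$ have $\ell$-power order.
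Then $(q-v)x=(q-v)z\in K'\cap K_Y$. After adding a suitable element of
$K'\cap K_Y$ to both $x$ and $z$, we may assume that $(q-v)x=(q-v)z=0$. Now
$kx=ky+kz$ lies in $K'$ and is killed by $q-v$, so $kx=0$. Therefore
$ky=-kz\in kM_{w,Y}$.
\end{proof}

\begin{lemma}\label{count}
For $Y\subseteq Z$ in $\mc{Y}_w$, the set $B=Y\cap\bigcup_{v\in wW_Z}kM_v$ is
contained in $M_w$ and has $\nu_w(Y,Z)\,|kM_{w,Y}|$ elements. The number
$\nu_w(Y,Z)$ is unchanged when $k$ is replaced by $k_0$.
\end{lemma}
\begin{proof}
We have $W_Z\subseteq W_Y$, so each $v\in wW_Z$ agrees with $w$ on $Y$ and on
$T_Y$. Hence $B\subseteq M_w$. To a pair $(a,b)$ as in \eqref{pairs} attach the
set
\[\{a-kz: z\in T_Y,\ (q-w)z=b\},\]
which is a coset of $kM_{w,Y}$ in $Y$. It lies in $B$, since $a-kz=k(x-z)$ and
$x-z\in M_v$. Conversely, suppose that $y\in M_v$ and $ky\in Y$. Write $y=x-z$
with $x\in T_Y^\perp$ and $z\in T_Y$. Then $a=kx$ lies in $Y\cap T_Y^\perp$, and
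$b=(q-v)x=(q-w)z$ lies in $K_Y$. The coset attached to $(a,b)$ contains $ky$. Two
pairs give the same coset exactly when they are identified in the definition of
$\nu_w$. This proves the first claim.

Split each torsion point as $t=t'+t''$, where the order of $t'$ involves only
wild primes and that of $t''$ only tame primes. For a set $S$ of torsion points,
let $S'$ be the set of those with $t=t'$. If $t\in B$, then the primary
components of $t$ are fixed by $W_Y$. So Lemma~\ref{tame}(b) gives
$t''\in kM_{w,Y}$, and hence $t'\in B'$. It follows that
$\nu_w(Y,Z)=|B'|/|kM_{w,Y}'|$. Multiplication by $k/k_0$ is bijective on each
$M_v'$ and on $M_{w,Y}'$, so this quotient is the same for $k$ and for $k_0$.
\end{proof}

The remaining lemmata are for the gap theorem. We assume $n\ge2$ and put
\[U=(q-1)(q^{n-1}-1),\qquad
\sigma_e=\frac1{|W|}\sum_{m_e(w)>0}\chi_w(q).\]
By the classical types we mean $A_n,B_n,C_n$ with $n\ge2$ and $D_n$ with
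$n\ge4$.

\begin{lemma}\label{classical}
Suppose that $e$ divides a degree, and let $d$ be the least such degree. If
$e\le2$ or $\mf{g}$ is classical, then $d$ divides $\lcm(2,e)$ and
$\sigma_e\ge U/d$.
\end{lemma}
\begin{proof}
Let $e\le2$, so that $d=2$, and let $\zeta=\pm1$ have order $e$. If
$\det(-\zeta w)=-1$, then $\zeta$ is an eigenvalue of $w$. Also
$\langle\det(w)\chi_w(q)\rangle=(-1)^n$ by Lemma~\ref{means}(a). Hence
\[\sigma_e\ge\tfrac12\langle(1-\det(-\zeta w))\chi_w(q)\rangle
\ge\tfrac12(q^n-1).\]
From now on let $e\ge3$.

In type $A_n$ we have $d=e$, and $(q-1)\chi_w(q)=\prod(q^m-1)$, where $m$ runs
over the cycle lengths of $w\in S_{n+1}$. We have $m_e(w)>0$ exactly when $e$
divides some $m$. By the exponential formula, $(q-1)\sigma_e$ is the coefficient
of $u^{n+1}$ in
\[\frac{1-u}{1-qu}\,\bigl(1-(1-y)^{1/e}\bigr),\qquad
y=\frac{(q^e-1)u^e}{1-u^e}.\]
The coefficient of $u^i$ in the first factor is at least $(q-1)q^{i-1}$. The
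second factor has nonnegative coefficients and begins with $(q^e-1)u^e/e$. So
$\sigma_e\ge(q^e-1)q^{n-e}/e\ge U/e$.

In the other types $w$ is a signed permutation, and
$\chi_w(q)=\prod(q^m-\epsilon)$ over its cycles of length $m$ and sign
$\epsilon$. If $\mf{g}=D_n$ and $e=n$ is odd, then $d=n$, and the $n$-cycles give
$\sigma_e\ge(q^n-1)/n$. In all other cases $d=\lcm(2,e)=2f$ with $2\le f\le n$.

Fix an underlying permutation with a cycle of length $m$ divisible by $f$. There
is a sign $\epsilon$ with $\Psi_e\mid z^m-\epsilon$. Average $\chi_w(q)$ over all
admissible signs, counting $0$ when our cycle does not have sign $\epsilon$. The
result is
\[\tfrac12(q^m-\epsilon)q^{n-m}\ \text{ for }B_n,C_n,\qquad
\tfrac12(q^m-\epsilon)(q^{n-m}\pm1)\ \text{ for }D_n\text{ with }m<n.\]
It is $q^n-1$ for $D_n$ if $m=n$ and $e\mid n$. Each of these is at least $U/2$.
By Lemma~\ref{means}(b) for $S_n$, the proportion of permutations with a cycle
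of length divisible by $f$ is $1-\prod_{j\le n/f}(1-1/(jf))\ge1/f$.

This proves the lemma unless $\mf{g}=D_n$, $f\mid n$ and $e\nmid n$. In that case
we must discard the $n$-cycles. Here $n/f$ is odd and $2f\le2n-2$, so $n\ge3f$.
The proportion that remains is at least
\[\frac1f+\Bigl(1-\frac1f\Bigr)\Bigl(\frac5{6f}-\frac1{6f^2}\Bigr)-\frac1{3f}
\ge\frac1f.\qedhere\]
\end{proof}

\begin{lemma}\label{exceptional}
Let $\mf{g}$ be one of $G_2,F_4,E_6,E_7,E_8$. Let $e\ge3$ divide a degree, and
let $\ell\equiv1\pmod e$. Then $(1-1/\ell)\sigma_e\ge U/(h+1)$. For $E_8$ we also
have $\sigma_4\ge U/6$.
\end{lemma}
\begin{proof}
The lists of degrees are
\begin{gather*}
(2,6),\quad(2,6,8,12),\quad(2,5,6,8,9,12),\\
(2,6,8,10,12,14,18),\quad(2,8,12,14,18,20,24,30).
\end{gather*}
All values of $\pi_e$ and $\tau_e$ below come from these lists by
Lemma~\ref{means}. Put $\rho=(1-1/\ell)\pi_e$, and note that
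$\ell\equiv1\pmod{\lcm(2,e)}$. We prove the bounds with $U$ replaced by the
larger number $U'=q^n-q^{n-1}$.

Suppose first that $\deg\Psi_e\ge n-1$. This means $e=3,6$ for $G_2$; $e=8,12$
for $F_4$; $e=9$ for $E_6$; $e=7,9,14,18$ for $E_7$; and $e=15,20,24,30$ for
$E_8$. Then $e$ divides just one degree $d$, and $d\mid\ell-1$. So
$\rho\ge1/(d+1)\ge1/(h+1)$, and it suffices to see that $\chi_w(q)\ge U'$
whenever $m_e(w)>0$. Outside $E_7$ we have $\chi_w=\Psi_e$, and this holds by
inspection. For $E_7$ we have $\chi_w=(z\pm1)\Psi_e$. If $e=7,9$, we use
$\Psi_e(q)>q^6$. If $e=14,18$, the values $\tau_{14}=0$ and $\tau_{18}=-1$ force
the factor to be $z+1$ for every such $w$, and then $\chi_w(q)>q^7$.

For the other cases, let $u$ be an orthogonal transformation in dimension $r$.
An eigenvalue $\lambda$ satisfies
$|q-\lambda|^2=q^2+1-2q\operatorname{Re}\lambda$. So the concavity of the
logarithm gives
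\begin{equation}\label{jensen}
\det(q-u)\ge(q-1)^{(r+\tr u)/2}(q+1)^{(r-\tr u)/2}.
\end{equation}
The right side is a convex decreasing function of the trace. Hence, if
$\tau_e\le\tau$ with $\tau\in\{-1,0,1\}$, then
\[\sigma_e\ge\pi_e(q-1)^{(n+\tau)/2}(q+1)^{(n-\tau)/2}\ge\pi_e\kappa\,U',\qquad
\kappa=\min\bigl(1,\,2^{1-n}3^{(n-\tau)/2}\bigr).\]
The last inequality holds because $(1-x)^{(n+\tau)/2-1}(1+x)^{(n-\tau)/2}$ is
log-concave on $[0,1/2]$, so that its minimum is at an endpoint. In each row of
the following table $\rho\kappa\ge1/(h+1)$.
\[\begin{array}{c|l|c|c|c}
\mf{g}&e&\rho\ge&\tau&\kappa\ge\\ \hline
F_4&3,4,6&19/120&1&0.649\\
E_6&3,4,5,6&19/120&1&0.487\\
E_6&8&1/9&0&0.843\\
E_6&12&1/13&-1&1\\
E_7&3,4,6&19/120&1&0.421\\
E_7&5,8,10,12&1/13&0&0.730\\
E_8&3,4,6&19/120&1&0.365\\
E_8&5,7,8,9,12,14,18&1/19&0&0.632
\end{array}\]
(The only positive values of $\tau_e$ in the table are $\tau_4=14/19$ for $E_6$,
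and $\tau_6=10/17$, $5/17$, $110/361$, $17204/30791$ for $F_4,E_6,E_7,E_8$
respectively.)

The one case left is $e=10$ for $E_8$, where $\pi_{10}=49/600$ and
$\tau_{10}=38/49$. The roots of $\Psi_{10}$ have sum $1$, so the sum of the other
four eigenvalues has negative mean. Applying \eqref{jensen} to these four gives
\[\sigma_{10}\ge\pi_{10}\Psi_{10}(q)(q^2-1)^2
\ge\frac{49}{600}\cdot\frac9{16}\,U',\]
which is enough since $\ell\ge11$. Finally, for $E_8$ we have $\pi_4>0.269$ and
$\tau_4=0$, so $\sigma_4\ge0.269\cdot0.632\,U'>U'/6$.
\end{proof}

The next lemma deals with the wild primes. It shows that the trees in the graph
of the $\ell$-th power map have many leaves.

\begin{lemma}\label{leaves}
Let $\ell^c$ be the largest power of $\ell$ that divides a degree. Put $j=c+1$ if
$\ell=2$ and $\mf{g}$ is not of type $A_n$, and $j=c$ otherwise. Then
\[q^n-|V_\ell|\ge\frac{\sigma}{j+2},\qquad\text{where}\quad
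\sigma=\frac1{|W|}\sum_{\ell\mid\chi_w(q)}\chi_w(q).\]
\end{lemma}
\begin{proof}
Say that a torsion point, or its $W$-orbit, has \emph{level} $r$ if its
$\ell$-primary component has order $\ell^r$. Let $\theta$ multiply this component
by $\ell$ and leave the other components alone. Then $\theta M_w=\ell M_w$, so
$\theta X=V_\ell$. The map $\theta$ fixes the points of level $0$ and lowers every
positive level by one. In particular the omitted points, those of
$X\setminus V_\ell$, have positive level.

Let $X^*\subseteq X$ consist of the orbits meeting some $M_w$ of order divisible
by $\ell$. By \eqref{average}, $|X^*|\ge\sigma$. Every point of $X^*$ has the
form $\theta^ix$ with $i\ge0$ and $x$ omitted. Indeed, starting from a point of
positive level, we can take preimages until we reach an omitted point, because
the levels in $X$ are bounded. A point $t\in M_w$ of level $0$ equals
$\theta(t+t_1)$, where $t_1\in M_w$ has order $\ell$.

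The group $\Gamma=1+\ell\Z_\ell$ acts on $X$ by multiplying $\ell$-primary
components. It commutes with $\theta$ and preserves $V_\ell$. On level $r\ge1$ it
acts through $\Gamma_r=\Gamma/(1+\ell^r\Z_\ell)$, of order $\ell^{r-1}$. Let $O$
be a $\Gamma$-orbit of omitted points of level $r$, and let
$H\subseteq\Gamma_r$, of order $\ell^s$, be the stabilizer of a point $Wt\in O$.
Then $|O|=\ell^{r-1-s}$. For $i<r$ the set $\theta^iO$ has at most
$\min(|O|,\ell^{r-1-i})$ elements, and $\theta^rO$ is one fixed point. Hence
\[\Bigl|\bigcup_{i\ge0}\theta^iO\Bigr|
\le(s+1)|O|+\frac{|O|-1}{\ell-1}+1\le(s+2)|O|.\]
The lemma follows by summing over $O$, once we know that $s\le j$.

If $\gamma\in H$, then $\gamma t=ut$ for some $u\in W$, and so $\gamma^it=u^it$
for all $i$. As $\Gamma_r$ acts freely on the torsion points of level $r$, the
order of $\gamma$ divides that of $u$. The order of each eigenvalue of $u$
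divides a degree, so $\gamma$ has order at most $\ell^c$. Now $\Gamma_r$ is
cyclic for odd $\ell$, and it has a cyclic subgroup of index at most two for
$\ell=2$. So $s\le c$, respectively $s\le c+1$. In type $A_n$ we can view $t$ as a
point of $(\R/\Z)^{n+1}$. Then $H$ permutes the set of its coordinates, and acts
freely on those of level $r$. Thus $\ell^s\le n+1$, and $s\le c$ also for
$\ell=2$.
\end{proof}

We can now prove the two theorems, beginning with the formula.

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $t\in M_w$ and $Z=Y(t)$. The orbit of $t$ lies in $V_k$ if and only if
$t\in kM_v$ for some $v\in W$, and such a $v$ necessarily belongs to $wW_Z$. A
point lies on a layer $Y$ exactly when its smallest layer is contained in $Y$.
So Lemma~\ref{count} and M\"obius inversion in $\mc{Y}_w$ give
\[\#\{t\in M_w: Y(t)=Z,\ Wt\in V_k\}
=\sum_{Y\subseteq Z}\mu_w(Y,Z)\,\nu_w(Y,Z)\,|kM_{w,Y}|.\]
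Summing over $Z$ and using \eqref{average}, we obtain \eqref{general}.

We have $\eta_w(T)=1$ because $T_T^\perp=0$. The coefficients are bounded because
there are finitely many layers and $\nu_w(Y,Z)\le|K_Y|^2$. By Lemma~\ref{count},
we may compute them with $k_0$ in place of $k$. Each layer $Y$ meets $T_Y^\perp$
in points killed by $|W|$. Hence $\mc{Y}_w$ depends only on $q$ modulo $|W|$, and
the points $x$ and $z$ in the definition of $\nu_w$ are killed by $k_0|W|$. This
gives the stated dependence on $q$.

If $k_0=1$, we may compute with $k=1$. The set $B$ of Lemma~\ref{count} is then
$Y\cap M_w$, so every $\nu_w(Y,Z)$ equals $1$. Therefore $\eta_w(Y)=0$ for
$Y\ne T$, and $|V_k|=\langle|kM_w|\rangle$. Lemma~\ref{tame}(a), applied to each
prime factor $\ell\ne p$ of $k$, turns this into \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{means}(b), the cyclotomic factors of the polynomials $\chi_w$ are
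exactly those of the polynomials $z^{d_i}-1$. So the condition in the theorem is
equivalent to that of Theorem~\ref{old}. When it holds, $kM_w=M_w$ for all $w$,
and we have a permutation.

Otherwise some prime $\ell\mid k$ divides some $q^{d_i}-1$. Since
$V_k\subseteq V_\ell$, it is enough to show that $N=q^n-|V_\ell|$ is at least
$\delta U$. Let $e$ be the order of $q$ modulo $\ell$, and let $d$ be the least
degree divisible by $e$.

\emph{Tame primes.} Here $\ell$ is odd, since $d_1=2$. By \eqref{closed} and
Lemma~\ref{tame}(a),
\begin{equation}\label{defect}
N=\bigl\langle\chi_w(q)\bigl(1-\ell^{-m_e(w)}\bigr)\bigr\rangle
\ge(1-1/\ell)\,\sigma_e.
\end{equation}
If Lemma~\ref{exceptional} applies, we are done. If not, Lemma~\ref{classical}
gives $d\mid\ell-1$ and $N\ge(1-1/\ell)U/d$. When $d=h$ we have $\ell\ge\ell_0$,
so $N\ge\delta U$. When $d<h$ we have $N\ge U/(d+1)\ge U/h$.

\emph{Wild primes.} Here $e\ell$ divides a degree. We use $N\ge\sigma/(j+2)$ from
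Lemma~\ref{leaves}, together with $\sigma\ge\sigma_e$ and $\ell^c\le h$. There
are four cases.

(i) Let $\mf{g}=A_n$ and $e=1$, so that $j=c$. The only elements without the
eigenvalue $1$ are the $h$-cycles, and for these $\chi_w(q)=q^n+\dots+q+1$. If
$\ell\mid h$, then $\sigma=q^n$ and $c+2\le h$, so $N\ge q^n/h$. If
$\ell\nmid h$, then $\ell^c\le n$ and
\[\sigma=q^n-\frac{q^n+\dots+q+1}h\ge\frac nh\,(q^n-q^{n-1}).\]
For $n\ge3$ we have $c+2\le n$, so $N\ge U/h$.

This leaves $A_2$ with $\ell=2$, where $\delta=2/7$. Identify $X$ with the monic
cubics over $\F_q$ whose roots have product $1$. There are $(q^2-1)/4$ of them
with an irreducible quadratic factor whose roots are nonsquares in $\F_{q^2}$.
There are $(q-1)(q-3)/8$ with three distinct roots in $\F_q$, two of them
nonsquares. None of these arises by squaring the roots of a member of $X$. Hence
$N\ge(q-1)(3q-1)/8\ge 3U/8$.

(ii) Let $\mf{g}$ be $B_n$, $C_n$ or $D_n$, and let $\ell=2$. The torus $T$ has a
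$W$-fixed point of order two, and it lies in every $M_w$ since $q$ is odd. So
$\sigma=q^n$ and $N\ge q^n/(c+3)$. If $h\ge6$, then $c+3\le h$. If $h=4$, then
$c+3=5=1/\delta$.

(iii) Let $\mf{g}$ be classical and $\ell$ odd, with $e\ge2$ in type $A_n$. By
Lemma~\ref{classical}, $d\le\ell-1$ and $N\ge U/((c+2)d)$. So it suffices to show
that $h\ge(c+2)d$. For $c\ge2$ we have $h\ge\ell^c\ge(c+2)(\ell-1)$. Let $c=1$,
and take a degree divisible by $e\ell$. In type $A_n$, or if this degree is even,
it is divisible by $d\ell$, so $h\ge3d$. Otherwise $\mf{g}=D_n$ and $n$ is an odd
multiple of $e\ell$. The equality $n=3e$ would force $\ell=3$, $e=1$ and $n=3$.
So $n\ge5e$, and $h=2n-2\ge6e\ge3d$.

(iv) Let $\mf{g}$ be one of $G_2,F_4,E_6,E_7,E_8$. Since $e\mid\ell-1$ and $e\ell$
divides a degree, either $e\le2$ or $(\mf{g},\ell,e)=(E_8,5,4)$. In the latter
case $j=1$, and Lemma~\ref{exceptional} gives $N\ge U/18$. If $e\le2$, then
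$N\ge U/(2j+4)$ by Lemma~\ref{classical}. For $F_4,E_6,E_7,E_8$ we have $j\le4$
and $h+1\ge13$, which suffices. For $G_2$ with $\ell=3$ we have $j=1$, so
$N\ge U/6$. For $G_2$ with $\ell=2$ we have $j=2$. The six reflections and $\pm1$
give $\sigma\ge(2q^2-1)/3$, and again $N\ge U/6$.

\emph{Sharpness.} Take $k=\ell=\ell_0$, which is tame because $\ell_0>h$. By
Dirichlet's theorem there are infinitely many primes $q$ of order $h$ modulo
$\ell_0$. Only one degree is divisible by $h$, so $m_h(w)\le1$ and $\pi_h=1/h$.
For these $q$, formula \eqref{defect} gives $N=\delta q^n+O(q^{n-1})$. Thus
$\delta$ cannot be increased.

For $D_n$ with $n$ even, take instead the primes $q$ of order $e=n-1$ modulo
$\ell_0$. Again $h=2n-2$ is the only degree divisible by $e$, so $m_e(w)\le1$ and
$\pi_e=1/h$. Since $e$ is odd, an element with $m_e(w)=1$ has a positive cycle of
length $n-1$, and its remaining cycle is then positive as well. So $\chi_w(q)=U$,
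and \eqref{defect} gives $N=\delta U$.
\end{proof}

The smallest instance of this equality is $P_{D_4}^7$, which omits exactly one
of the sixteen points of $\F_2^4$. We remark finally that the mappings of
Corollary~\ref{exc} and the linear mappings do not generate all exceptional
mappings, so the expectation at the end of \cite{K} needs a further hypothesis.
The mapping $(x,y)\mapsto(x,(x^2+1)y)$ permutes $\F_p^2$ for every
$p\equiv3\pmod4$. It has an infinite fibre over $\C$, whereas a composition of
mappings $P_\mf{g}^k$ and invertible linear mappings has finite fibres.

{\small
\begin{thebibliography}{99}

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V
et VI}, Hermann, Paris, 1968.

\bibitem{CGM} W.-S. Chou, J. Gomez-Calderon and G. L. Mullen, \emph{Value sets
of Dickson polynomials over finite fields}, J. Number Theory 30 (1988),
334--344.

\bibitem{FJ} P. Fleischmann and I. Janiszczak, \emph{The number of regular
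semisimple elements for Chevalley groups of classical type}, J. Algebra 155
(1993), 482--528.

\bibitem{HW} M. E. Hoffman and W. D. Withers, \emph{Generalized Chebyshev
polynomials associated with affine Weyl groups}, Trans. Amer. Math. Soc. 308
(1988), 91--104.

\bibitem{IKS} I. M. Isaacs, W. M. Kantor and N. Spaltenstein, \emph{On the
probability that a group element is $p$-singular}, J. Algebra 176 (1995),
139--181.

\bibitem{KA} \"O. K\"u\c{c}\"uksakall{\i}, \emph{Value sets of bivariate
Chebyshev maps over finite fields}, arXiv:1507.00487.

\bibitem{K} \"O. K\"u\c{c}\"uksakall{\i}, \emph{On the arithmetic exceptionality
of polynomial mappings}, arXiv:1707.03238.

\bibitem{KBG} \"O. K\"u\c{c}\"uksakall{\i}, \emph{Value sets of bivariate
folding polynomials over finite fields}, arXiv:1707.05516.

\bibitem{KKS} A. Kulshrestha, R. Kundu and A. Singh, \emph{Asymptotics of the
powers in finite reductive groups}, arXiv:2004.12616.

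\bibitem{KS} R. Kundu and A. Singh, \emph{Generating functions for the powers in
$\mathrm{GL}(n,q)$}, arXiv:2003.14057.

\bibitem{LW} R. Lidl and C. Wells, \emph{Chebyshev polynomials in several
variables}, J. Reine Angew. Math. 255 (1972), 104--111.

\bibitem{MWW} G. L. Mullen, D. Wan and Q. Wang, \emph{Value sets of polynomial
maps over finite fields}, Q. J. Math. 64 (2013), 1191--1196.

\bibitem{PS} S. Panja and A. Singh, \emph{Powers in finite orthogonal and
symplectic groups: a generating function approach}, arXiv:2202.11513.

\bibitem{PW} A. Pianzola and A. Weiss, \emph{Monstrous $E_{10}$'s and a
generalization of a theorem of L.~Solomon}, C. R. Math. Rep. Acad. Sci. Canada
11 (1989), 189--194.

\bibitem{RS} V. Reiner and A. V. Shepler, \emph{Invariant derivations and
differential forms for reflection groups}, Proc. Lond. Math. Soc. 119 (2019);
arXiv:1612.01031.

\bibitem{Sol} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya
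Math. J. 22 (1963), 57--64.

\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem.
Amer. Math. Soc. 80 (1968).

\bibitem{Ves} A. P. Veselov, \emph{Integrable mappings and Lie algebras}, Soviet
Math. Dokl. 35 (1987), 211--213.

\end{thebibliography}
}

\end{document}
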